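\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bz}{\hat{\mathbf{z}}}
\newcommand{\Dp}{\mathcal{D}^{\perp}}
\newcommand{\Dl}{\mathcal{D}^{\parallel}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Limits of self-screening in a kagom\'e magnet with long-range dipolar interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar interactions lift the weathervane modes of the kagom\'e Heisenberg
antiferromagnet to a finite energy. The resulting band is exactly flat for
nearest-neighbour dipoles, and numerically it looks almost flat when their full
range is kept. We treat the untruncated interaction analytically, within linear
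spin-wave theory. As the ratio $\gamma/J$ of dipolar to exchange coupling tends
to zero, the width of the band tends to a fixed fraction of the gap,
$4.07\%$, which we express through lattice sums. We prove two-sided bounds for
all $J>0.12\gamma$. We then determine how short-ranged an additional coupling
can be if it is to remove the dispersion altogether. A symmetry-preserving
coupling that decays as $\exp(-cr/\ln^{\mu}r)$ can do so if $\mu>1$, and none
can if $\mu\le1$. The negative statement holds for every periodic equilibrium
of every planar lattice of dipoles, whatever finite-range or exponentially
decaying interactions accompany them.
\end{abstract}

\maketitle

\section{Introduction}

Frustrated magnets often support excitations that cannot propagate. In the
kagom\'e Heisenberg antiferromagnet these are the weathervane modes, each
confined to one hexagon, which make up a flat band at zero
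energy~\cite{Chalker,Harris}. Nearest-neighbour anisotropies can raise this band
without giving it any dispersion~\cite{Chernyshev}. Such behaviour relies on
exact cancellations between a few bonds, and one would not expect it to survive
an interaction that couples all pairs of spins.

Nevertheless, Maksymenko, Chandra and Moessner found numerically that dipolar
interactions leave the band almost flat~\cite{MCM}. Maksymenko, Moessner and
Shtengel (MMS) then showed that it is exactly flat if the dipolar term is cut off
at nearest neighbours, because the two conjugate variables of the mode are
separately dispersionless~\cite{MMS}. For the full interaction they gave
numerical spectra and a qualitative explanation: a weathervane mode has no net
moment, so that the dipolar tail screens itself. A recent numerical survey finds
narrow bands on several planar dipolar lattices~\cite{Batle}. The model for this
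explanation is spin ice, where Isakov, Moessner and Sondhi constructed an
interaction with exactly flat bands that differs from the dipolar one by terms
of order $r^{-5}$~\cite{Isakov}.

Two questions remain. How flat is the band of the physical model? And how
close is that model to one whose band is exactly flat? In this work we answer
both.

Our first result is a pair of bounds on the lowest band, valid at every
wavevector and for all $J>0.12\gamma$, where $J$ and $\gamma$ are the exchange
and dipolar couplings. For $\gamma/J\to0$ they determine both band edges
exactly. The width is then $4.07\%$ of the gap, so the flatness does not improve
indefinitely as the dipoles become weaker.

Our second result is that self-screening can be carried to all multipole orders.
For any $\mu>1$ we construct a model with an exactly flat weathervane band
whose couplings differ from the physical ones by
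$O[\exp(-cr/\ln^{\mu}r)]$, with $c>0$. Unlike the correction in
Ref.~\onlinecite{Isakov}, this falls off faster than any power.

Our third result shows that the condition $\mu>1$ is sharp. With $\mu=1$, and
hence with couplings of finite range or exponential decay, no planar dipolar
magnet has a flat spin-wave band. Finite-range periodic models are known to lack
flat bands for generic parameters~\cite{FaustLiu,FaustKach}, while suitably
chosen couplings of infinite range can even produce bands that are flat on part
of the zone~\cite{Kerner}. The obstruction found here applies to all values of
the parameters and cannot be removed by tuning.

All statements concern linear spin-wave theory. The lattice estimates needed for
the first result are proved in the appendices.

\section{The dipolar kagom\'e antiferromagnet}
\label{sec:model}

Let $\mathcal T$ be the triangular lattice generated by unit vectors
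$\bt_0=\hat{\mathbf x},\bt_1,\bt_2$ at $120^\circ$ to one another, and let
$\Lambda=2\mathcal T$. The kagom\'e lattice consists of the three sublattices
$\bt_a+\Lambda$, and the points of $\Lambda$ are the centres of its hexagons.
The Hamiltonian is
\begin{equation}
H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j
+\frac{\gamma}{2}\sum_{i\ne j}\mathbf S_i\cdot D(\br_{ij})\,\mathbf S_j ,
\label{eq:H}
\end{equation}
with $\gamma>0$ and $D(\br)=-\nabla\nabla r^{-1}$.

We expand about the $q=0$ state in which the spins of sublattice $a$ point along
$\bt_a$. It is an equilibrium by symmetry~\cite{MMS}, and a numerical
Luttinger--Tisza analysis identifies it as the ground state for
$J\gtrsim0.18\gamma$~\cite{MCM}. We shall not use the latter fact; local
stability will follow from our bounds. With $\bz$ normal to the plane and
$\be_a=\bz\times\bt_a$, write
\begin{equation}
\mathbf S_i/S=\sqrt{1-p_i^2-q_i^2}\;\bt_i+p_i\bz+q_i\be_i .
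\end{equation}
The harmonic energy is $\frac12S^2(p^TAp+q^TBq)$, where
\begin{subequations}
\label{eq:AB}
\begin{align}
A&=JL+\gamma\,(h+\Dp),\\
B&=3J-\tfrac12JL+\gamma\,(h+\Dl).
\end{align}
\end{subequations}
Here $L$ is defined by
$\psi^TL\psi=\sum_\triangle(\sum_{i\in\triangle}\psi_i)^2$, so that
$0\le L\le6$ and $L-2$ is the nearest-neighbour adjacency matrix. The dipolar
matrices have zero diagonal and elements $\Dp_{ij}=r_{ij}^{-3}$,
$\Dl_{ij}=\be_i\cdot D(\br_{ij})\be_j$. The local field is
$h=-\sum_{j\ne i}\bt_i\cdot D(\br_{ij})\bt_j$.

Since $p$ and $q$ are conjugate, the values of $\omega^2/S^2$ are the
eigenvalues of $A(\bk)B(\bk)$; we set $\hbar=1$. We use the true site positions
in Bloch phases, which makes these $3\times3$ matrices real. At the zone centre
$\Gamma$ each is a combination of the identity and $vv^T$, with $v=(1,1,1)$. We
call the plane orthogonal to $v$ the doublet.

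The weathervane pattern equals $\pm1$ on the six sites $\pm\bt_a$ and is
annihilated by $L$. Its Bloch vector is proportional to
\begin{equation}
u_a(\bk)=\sin(\bk\cdot\bt_a),
\end{equation}
whose direction approaches the doublet as $\bk\to0$. We write
$\langle\cdot\rangle_\bk$ for the expectation value in $u/|u|$.

We shall need the standard sums~\cite{Borwein}
$Z_s=\sum_{\br\in\mathcal T\setminus0}r^{-s}=6\zeta(s/2)L_{-3}(s/2)$, with
$Z_3=11.03418$ and $Z_5=6.76190$. One further sum gives $h=4.0949$
(Appendix~\ref{app:field}).

\section{Width of the weathervane band}
\label{sec:width}

Define $a_\Gamma=h+g_\Gamma=2.2559$ and $a_K=h+g_K=2.4432$, where
\begin{equation}
g_\Gamma=-\frac{Z_3}{6},\qquad
g_K=-\frac{17Z_3}{48}\Bigl(1-\frac1{\sqrt3}\Bigr).
\label{eq:g}
\end{equation}
We show that \emph{for $J>0.12\gamma$ the matrices $A$ and $B$ are positive
definite, and the lowest band obeys
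\begin{equation}
a_\Gamma(3J-0.36\gamma)\le\frac{\omega_1^2(\bk)}{\gamma S^2}
\le a_K(3J+0.45\gamma)
\label{eq:window}
\end{equation}
throughout the zone. Its edges satisfy}
\begin{equation}
\left|\ln\frac{\omega_{\max}}{\omega_{\min}}-\frac12\ln\frac{a_K}{a_\Gamma}\right|
\le\frac12\ln\frac{3J+0.45\gamma}{3J-0.36\gamma}.
\label{eq:ratio}
\end{equation}
The derivation treats the two conjugate variables separately.

\subsection{Out-of-plane fluctuations}

The sum of $r^{-3}$ over $\Lambda\setminus0$ is $Z_3/8$, and that over each of
the other three cosets of $\Lambda$ in $\mathcal T$ is $7Z_3/24$. Their
difference, $g_\Gamma$, is the eigenvalue of $\Dp(0)$ on the doublet.

We represent the zone corner by $\mathbf K=(4\pi/3)\bt_0$. The phase
$e^{i\mathbf K\cdot\br}$ on $\mathcal T$ is invariant under $120^\circ$
rotations. Hence $A(\mathbf K)$ and $B(\mathbf K)$ are again combinations of the
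identity and $vv^T$, while now $u\propto v$ and $L=3-vv^T$. The function
$\cos\mathbf K\cdot\br$ equals $1$ on a sublattice of spacing $\sqrt3$ and
$-\frac12$ elsewhere, so the sum of $r^{-3}\cos\mathbf K\cdot\br$ over
$\mathcal T\setminus0$ is $\frac12Z_3(3^{-1/2}-1)$. It divides among the cosets
in the same proportions as before. The eigenvalue of $\Dp(\mathbf K)$ on $u$ is
the fraction $\frac18+\frac{14}{24}$ of it, which is $g_K$.

These two values are extremal:
\begin{equation}
\Dp(\bk)\ge g_\Gamma,\qquad \langle\Dp\rangle_\bk\le g_K .
\label{eq:extremal}
\end{equation}
The first relation is a matrix inequality, so it also controls mixing with the
other bands near their touching at $\Gamma$. The two are proved in
Appendices~\ref{app:lower} and~\ref{app:upper}.

\subsection{In-plane fluctuations}

For $\Dl$ we borrow the dumbbell representation of spin
ice~\cite{Castelnovo,Moller}. Replace the moment $q_i\be_i$ by charges
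$\pm q_i/d$ at the two adjacent triangle centres $\br_i\pm d\,\be_i/2$, where
$d=2/\sqrt3$. Let distinct centres interact as $1/r$, with the value $2/d$ for
coinciding ones, and call the resulting matrix $U$.

This is the electrostatic energy of non-overlapping charged spheres of radius
$d/2$, so $U\ge0$ by Onsager's argument~\cite{Onsager}. A weathervane pattern
leaves every triangle neutral, so $Uu=0$. The diagonal and nearest-neighbour
elements of $U$ are $3\sqrt3/4$ and $3/8$, whereas those of $\Dl$ are $0$ and
$7/4$. Therefore
\begin{equation}
\Dl=U+\frac{11}{8}L-\frac{11+3\sqrt3}{4}+\mathcal R ,
\label{eq:dumbbell}
\end{equation}
where $\mathcal R$ contains only the differences beyond nearest neighbours.
Appendix~\ref{app:dumbbell} shows that $\|\mathcal R\|<0.4$. As
$h-(11+3\sqrt3)/4=0.046$, we obtain
\begin{subequations}
\label{eq:Bbounds}
\begin{align}
B&\ge B_0=3J-0.36\gamma-\bigl(\tfrac12J-\tfrac{11}{8}\gamma\bigr)L,\\
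\langle B\rangle_\bk&\le3J+0.45\gamma .
\end{align}
\end{subequations}

\subsection{Band edges}

By Eq.~(\ref{eq:extremal}), $A\ge A_0=\gamma a_\Gamma+JL$. Both $A_0$ and $B_0$
are linear in $L$. For $J>0.12\gamma$ they are positive at $L=0$ and at $L=6$,
where $B_0=7.89\gamma$. The state is thus stable, and
\begin{equation}
\frac{\omega_1^2(\bk)}{S^2}=\min_p\frac{p^TA(\bk)p}{p^TB^{-1}(\bk)p}.
\label{eq:rayleigh}
\end{equation}
This quotient increases with both $A$ and $B$, so it is at least the smallest
value of $A_0B_0$ on $0\le L\le6$. That product is either concave or increasing
in $L$. Its value at $L=6$ exceeds $47J\gamma$ and hence its value at $L=0$,
which gives the lower bound in Eq.~(\ref{eq:window}).

Inserting $p=u$ in Eq.~(\ref{eq:rayleigh}) and using
$\langle B^{-1}\rangle\langle B\rangle\ge1$, we find
$\omega_1^2\le S^2\langle A\rangle_\bk\langle B\rangle_\bk$. This is the upper
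bound in Eq.~(\ref{eq:window}). Letting $\bk\to0$ also gives
\begin{equation}
\omega_{\min}^2\le\gamma S^2a_\Gamma(3J+0.45\gamma).
\end{equation}

At $\mathbf K$ the three matrices $A$, $B$ and $L$ commute. The two modes with
$L=3$ have $\omega^2/S^2\ge A_0B_0>14J\gamma+8\gamma^2$, which lies above the
window (\ref{eq:window}). The lowest mode is therefore $u$, and
\begin{equation}
\omega_{\max}^2\ge\omega_1^2(\mathbf K)\ge\gamma S^2a_K(3J-0.36\gamma).
\end{equation}
The last two inequalities and Eq.~(\ref{eq:window}) yield
Eq.~(\ref{eq:ratio}).

For weak dipoles the bounds close on each other. The gap becomes
$S\sqrt{3a_\Gamma J\gamma}=2.60\,S\sqrt{J\gamma}$, compared with
$3S\sqrt{J\gamma}$ in the truncated model, and
\begin{equation}
\lim_{\gamma/J\to0}\frac{\omega_{\max}-\omega_{\min}}{\omega_{\min}}
=\sqrt{\frac{a_K}{a_\Gamma}}-1=0.0407 .
\label{eq:limit}
\end{equation}
The ratio $a_\Gamma/3=0.752$ agrees with the renormalisation factor $0.75$ that
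MMS obtained from a fit. At the coupling $\gamma=0.1J$ of their plotted
spectrum, Eq.~(\ref{eq:ratio}) places the relative width between $2.6\%$ and
$5.5\%$.

\section{Self-screening to all orders}
\label{sec:screening}

\subsection{The singular part of the interaction}

The range of the dipolar interaction shows up as a singularity in momentum
space. Consider any planar Bravais lattice $\Lambda$ with cell area $\Omega$ and
reciprocal lattice $\Lambda^*$. The sum of $D(\br)e^{i\bk\cdot\br}$ over the
non-zero $\br\in\bm\delta+\Lambda$ is real-analytic for $\bk\notin\Lambda^*$.
Near $\bk=-\bG$, with $\bG\in\Lambda^*$, it is an analytic function plus
\begin{equation}
\frac{2\pi}{\Omega}e^{-i\bG\cdot\bm\delta}\,\mathsf d(\bk+\bG),\quad
\mathsf d(\bq)=\frac{\bq\bq^T}{|\bq|}-|\bq|\,\bz\bz^T .
\label{eq:ewald}
\end{equation}
To see this, note that the in-plane block of $D$ is $-\nabla\nabla r^{-1}$ and
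that $D_{zz}$ is the planar Laplacian of $r^{-1}$. In Ewald's decomposition of
$r^{-1}$ the real-space part has a Gaussian tail. The other part has the
transform $2\pi\erfc(|\bq|/2\eta)/|\bq|$, which differs from $2\pi/|\bq|$ by an
entire function of $\bq^2$.

For the kagom\'e state, with $\kappa=2\pi\gamma/\Omega$ and
$w_a=\bk\cdot\be_a$, this gives near $\Gamma$
\begin{equation}
A=A_r-\kappa|\bk|\,vv^T,\qquad B=B_r+\kappa\,\frac{ww^T}{|\bk|},
\label{eq:sing}
\end{equation}
with $A_r$ and $B_r$ analytic. The vector $\hat u_a=\bk\cdot\bt_a$, which is the
leading term of $u$, is orthogonal to both $v$ and $w$. Expanding the sine
gives $v\cdot u=O(k^3)$ and $w\cdot u=O(k^6)$. The singular terms therefore enter
$\langle A\rangle_\bk$ and $\langle B\rangle_\bk$ only at orders $k^5$ and $k^9$.

This is a stronger property than the absence of a net moment. In the
all-in/all-out state, whose spins point along $\be_a$, the hexagon mode has no
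net moment either. There, however, $w$ is replaced by $\hat u$, and
$\langle B\rangle_\bk$ acquires the cusp $\frac32\kappa|\bk|$.

\subsection{Decay and smoothness}

For $\mu\ge1$, let $\mathcal C_\mu$ be the class of smooth functions whose
derivatives of order $m$ are bounded, on each compact set, by
$C^{m+1}m!\,[\ln(m+e)]^{\mu m}$. We use the following standard
facts~\cite{Hormander,Rudin}.

(i) The class contains the real-analytic functions. It is closed under sums,
products, reciprocals of non-vanishing functions and analytic changes of
variable.

(ii) By the Denjoy--Carleman theorem, it contains cut-off functions of compact
support if $\mu>1$. If $\mu=1$ it is quasi-analytic: a function whose
derivatives all vanish at one point of a connected domain vanishes identically.

(iii) A Bloch matrix is in $\mathcal C_\mu$ if and only if its real-space
elements are $O[\exp(-cr/\ln^\mu r)]$ for some $c>0$. One direction follows by
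differentiating the Fourier series. The other follows by integrating by parts
$m\sim r/\ln^\mu r$ times.

\subsection{An exactly flat model}

We now show that \emph{for $J>0.12\gamma$ and any $\mu>1$ there is a bilinear
correction $\delta H$, invariant under the lattice symmetries and time reversal,
with couplings of order $\exp(-cr/\ln^\mu r)$, such that the $q=0$ state of
$H+\delta H$ is a stable equilibrium with an exactly flat weathervane band.}

The idea is to replace $u$ by $\hat u$ close to $\Gamma$, so that the mode
decouples from the singular terms in Eq.~(\ref{eq:sing}). Choose radial
cut-offs $0\le\chi_{1,2}\le1$ in $\mathcal C_\mu$. Let $\chi_1$ equal $1$ for
$k\le\epsilon/2$ and vanish for $k\ge\epsilon$. Let $\chi_2$ equal $1$ for
$k\le\epsilon$ and vanish for $k\ge2\epsilon$. Put
\begin{equation}
\tilde u=u+\chi_2\,(\hat u-u),\qquad P=\tilde u\tilde u^T/|\tilde u|^2 .
\end{equation}
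These definitions and those below refer to the first zone and are extended with
the Bloch phases. For small $\epsilon$, $\tilde u$ vanishes only on $\Lambda^*$.

Let $\alpha=\gamma a_\Gamma$ and $\beta$ be the eigenvalues of $A(0)$ and $B(0)$
on the doublet, and define
\begin{subequations}
\label{eq:model}
\begin{align}
\tilde A={}&\chi_1\bigl[A(0)-\kappa|\bk|\,vv^T\bigr]\nonumber\\
&+(1-\chi_1)\bigl[\alpha P+(1-P)A(1-P)\bigr],\\
\tilde B={}&\chi_1\bigl[B(0)+\kappa\,ww^T/|\bk|\bigr]\nonumber\\
&+(1-\chi_1)\bigl[\beta P+(1-P)B(1-P)\bigr].
\end{align}
\end{subequations}
Wherever $\chi_1\ne0$ we have $\tilde u=\hat u$, which lies in the doublet and
is orthogonal to $w$. Each bracket thus has $\tilde u$ as an eigenvector, and
\begin{equation}
\tilde A\tilde u=\alpha\tilde u,\qquad \tilde B\tilde u=\beta\tilde u
\end{equation}
for all $\bk$. Both conjugate variables are dispersionless, and there is a flat
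band at $\omega=S\sqrt{\alpha\beta}$, the frequency of the doublet in the
physical model. Each bracket is also positive definite where it is used, provided
that $\epsilon$ is small, so the state is stable.

For $k<\epsilon/2$ the differences $\delta A=\tilde A-A$ and
$\delta B=\tilde B-B$ equal $A_r(0)-A_r(\bk)$ and $B_r(0)-B_r(\bk)$, which are
analytic. Away from $\Lambda^*$ they belong to $\mathcal C_\mu$ by (i). By (iii)
their real-space elements have the stated decay. They are realised by
\begin{equation}
\delta H=\frac12\sum_{i,j}\bigl[\delta A_{ij}S_i^zS_j^z
+\delta B_{ij}(\mathbf S_i\cdot\be_i)(\mathbf S_j\cdot\be_j)\bigr],
\end{equation}
which includes single-ion terms. Being quadratic in the transverse components,
$\delta H$ changes neither the equilibrium nor $h$. It has the full lattice
symmetry because the cut-offs are radial. This completes the construction.

The correction is only of dipolar strength. Indeed
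$L\tilde u/|\tilde u|=O(\epsilon^2)$, so the exchange drops out of $\delta A$ and
$\delta B$ as $\epsilon\to0$, leaving norms bounded by a constant times $\gamma$.
In real space, $\tilde u$ is a hexagon mode dressed with a tail of order
$\exp(-cr/\ln^\mu r)$, and it is an exact localised eigenmode.

\section{Extension to other systems: absence of exactly flat bands}
\label{sec:nogo}

One might hope to improve on this construction with a correction of finite
range. That is impossible, for a reason which does not depend on the kagom\'e
geometry.

Consider any periodic arrangement of spins in a plane, coupled by the dipolar
term of Eq.~(\ref{eq:H}) with $\gamma\ne0$. Add arbitrary periodic interactions
whose harmonic couplings are $O[\exp(-cr/\ln r)]$. Take any periodic
equilibrium, coplanar or not. We show that \emph{no frequency $\omega$ can
belong to the spin-wave spectrum on a set of wavevectors of positive area.}
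There is then no flat or partly flat band. Nor is there any square-summable
eigenmode, since its Fourier transform would be non-zero on such a set.

Let the magnetic cell contain $N$ spins at distinct positions $\br_a$, with
directions $\mathbf n_a$. Let $f_a$ be a $3\times2$ matrix whose columns are
orthonormal and perpendicular to $\mathbf n_a$. The linearised equations of
motion give $\det[M(\bk)-\omega\Sigma]=0$, where $M$ is the $2N\times2N$ harmonic
energy matrix and $\Sigma$ is constant. By Eq.~(\ref{eq:ewald}) and (iii), $M$ is
of class $\mathcal C_1$ away from $\Lambda^*$. Near $-\bG$ it differs from a
$\mathcal C_1$ matrix by $E_\bG$, whose blocks are
\begin{equation}
(E_\bG)_{ab}=\kappa\,e^{-i\bG\cdot(\br_b-\br_a)}f_a^T\,\mathsf d(\bk+\bG)\,f_b .
\end{equation}
For a finite set $F\subset\Lambda^*$, define
\begin{equation}
M_F(\bk)=M(\bk)-\omega\Sigma-2\sum_{\bG\in F}E_\bG(\bk).
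\end{equation}
This is the matrix obtained by reversing the sign of $|\bk+\bG|$ for every
$\bG\in F$.

Suppose that $\det M_\emptyset$ vanishes on a set of positive area. In some
square avoiding $\Lambda^*$, its zeros then have an interior accumulation point on
uncountably many horizontal chords. By Rolle's theorem and (ii) it vanishes on
those chords. The same argument on vertical chords shows that it vanishes on the
square, and hence on the connected set $\mathbb R^2\setminus\Lambda^*$.

We claim that $\det M_F$ then vanishes identically for every finite $F$. Assume
this for one $F$ and take $\bG\notin F$. On a line $\bk=-\bG+s\bm\nu$ we have
$\mathsf d(s\bm\nu)=|s|\,\mathsf d(\bm\nu)$. For small $s$, therefore,
\begin{equation}
M_F=Q(s)+|s|E,\qquad M_{F\cup\{\bG\}}=Q(s)-|s|E,
\end{equation}
with $E$ constant and $Q\in\mathcal C_1$. The function $\det[Q(s)+sE]$ is in
$\mathcal C_1$ and vanishes for $s>0$. By (ii) it also vanishes for $s<0$, where
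it equals $\det M_{F\cup\{\bG\}}$. Since $\bm\nu$ is arbitrary, the latter
determinant vanishes on a punctured disc, and so everywhere. The claim follows
by induction.

It remains to find one $F$ with $\det M_F\ne0$. As in Thomas's proof for
periodic Schr\"odinger operators~\cite{Thomas}, we go to a regime where a single
invertible term dominates. Fix $\bk\notin\Lambda^*$ and an ellipse $\mathcal E$
centred at the origin, with axes along $x$ and $y$. Let
$F=\Lambda^*\cap\rho\,\mathcal E$ and $\rho\to\infty$.

The function $\mathsf d$ is Lipschitz and homogeneous of degree one. In the
diagonal blocks we thus have a Riemann sum,
\begin{equation}
\rho^{-3}\sum_{\bG\in F}\mathsf d(\bk+\bG)\to
C\,\mathrm{diag}(\tau,1-\tau,-1),
\end{equation}
with $C>0$ and
$\tau=\int_{\mathcal E}(q_x^2/|\bq|)\big/\!\int_{\mathcal E}|\bq|$. Varying the
aspect ratio of $\mathcal E$ makes $\tau$ sweep the interval $(0,1)$.

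For $a\ne b$, choose $\mathbf g\in\Lambda^*$ with
$e^{i\mathbf g\cdot(\br_b-\br_a)}\ne1$. Relabelling $\bG\to\bG+\mathbf g$ shows
that the sum in block $ab$ equals itself times a phase different from $1$, up to
$O(\rho^2)$. This error comes from $O(\rho)$ boundary terms of size $O(\rho)$ and
$O(\rho^2)$ interior terms of size $O(1)$. The off-diagonal blocks are therefore
$O(\rho^2)$.

Consequently $\rho^{-3}M_F$ tends to a block-diagonal matrix. The determinant of
its $a$th block is $(2\kappa C)^2$ times
\begin{equation}
\tau(1-\tau)(n_a^z)^2-(1-\tau)(n_a^x)^2-\tau(n_a^y)^2 .
\end{equation}
For any unit vector $\mathbf n_a$ this is a non-zero polynomial in $\tau$. If
$\tau$ avoids the finitely many roots, then $\det M_F\ne0$ for large $\rho$. This
contradiction proves the statement.

Together with Sec.~\ref{sec:screening}, it gives a sharp threshold. A correction
of order $\exp(-cr/\ln^\mu r)$ can flatten the weathervane band if and only if
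$\mu>1$.

\section{Discussion and outlook}

The near-flatness of the dipolar kagom\'e band can now be stated exactly. The
weathervane mode is orthogonal, at long wavelengths, to both singular parts of
the dipolar interaction. A dressed version of it is orthogonal to them to all
orders, so the power-law tail is compatible with a perfectly flat band. The
dispersion of the physical model is set mainly by couplings between hexagons a
few spacings apart (Appendix~\ref{app:upper}), and for weak dipoles it amounts to
$4.07\%$ of the gap. Further-neighbour exchange could reduce it, but no exchange
of finite range or exponential decay can make it vanish.

Equation~(\ref{eq:limit}) contains no material parameters. It sets the intrinsic
width of the inelastic neutron resonance in an ideal, weakly dipolar kagom\'e
layer, and so offers a reference value for compounds such as
$\mathrm{Mg_2Gd_3Sb_3O_{14}}$~\cite{Dun}. A markedly different width would
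indicate additional couplings or anharmonic effects.

Several questions are left open. We have located the band edges only up to
relative corrections of order $\gamma/J$, and have not shown that they lie exactly
at $\Gamma$ and $\mathbf K$ for finite $\gamma/J$. The argument of
Sec.~\ref{sec:nogo} uses the square-root singularity of a planar dipolar sum. In
three dimensions the singular term $\bq\bq^T/q^2$ is rational, so the pyrochlore
and hyperkagom\'e lattices require a different approach.

\appendix

\section{The local field}
\label{app:field}

Sublattices $1$ and $2$ are connected by the vectors $(x,\sqrt3m)$ with integers
$x,m$ and $x+m$ odd. If $\theta$ is the polar angle of such a vector, then
\begin{equation}
\bt_1\cdot D\bt_2=\frac{1-6\cos2\theta}{4r^3},\quad
\be_1\cdot D\be_2=\frac{1+6\cos2\theta}{4r^3}.
\label{eq:pair}
\end{equation}
A spin's own sublattice contributes $Z_3/16$ to $h$. With $Y$ the sum of
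$r^{-3}\cos2\theta$ over the above vectors, we obtain
\begin{equation}
h=3Y-Z_3/12 .
\end{equation}
The row $m=0$ contributes $\frac74\zeta(3)$ to $Y$. Poisson summation of the
other rows gives
\begin{equation}
Y=\frac74\zeta(3)-\frac{\pi^2}{27}
+2\!\sum_{m,l\ge1}\!(-1)^{l(m+1)}I(\pi l,\sqrt3m),
\end{equation}
where $I(q,y)=-\frac43q^2K_0(qy)-\frac23(q/y)K_1(qy)$ is the Fourier transform in
$x$ of $(x^2-y^2)(x^2+y^2)^{-5/2}$, and $K_{0,1}$ are Bessel functions. The terms
decay as $e^{-\sqrt3\pi lm}$. The leading ones are
$I(\pi,\sqrt3)=-0.032997$ and
$I(2\pi,\sqrt3)=4I(\pi,2\sqrt3)=-0.000389$, and the rest change $Y$ by less than
$10^{-5}$. Hence $Y=1.67147$ and $h=4.0949$.

\section{Lower bound on $\Dp$}
\label{app:lower}

A \emph{star} is a set of six non-zero lattice vectors related by $60^\circ$
rotations. For the star of $\bR\in\Lambda$, let $n=R^2/4$ and
\begin{equation}
\Delta_\bR(\bk)=\sum_{\bR'\in\text{star}}(1-\cos\bk\cdot\bR').
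\end{equation}
The first values of $n$ are $1,3,4,7,7,9$. We write $\Delta_1,\Delta_3,\Delta_4$
for the first three stars.

With $x_a=\bk\cdot\bt_a$ we have $\sum_ax_a=0$, and so
$\Delta_1=4\sum_a\sin^2x_a=8(1-\prod_a\cos x_a)$. In the first zone
$|x_a-x_b|\le\pi$ and $k\le2\pi/3$, and at most one $|x_a|$ exceeds $\pi/2$. If
one does, the product is negative. Otherwise we use $\cos x\le e^{-x^2/2}$. In
both cases $\Delta_1\ge8(1-e^{-3k^2/4})$. Concavity in $k^2$, together with
$1-\cos x\le x^2/2$, then gives
\begin{equation}
k^2\le0.57\,\Delta_1,\qquad \Delta_\bR\le6nk^2\le3.42\,n\,\Delta_1 .
\label{eq:k2}
\end{equation}

Next write $r^{-3}=(2/\sqrt\pi)\int_0^\infty t^{1/2}e^{-tr^2}dt$ and split the
integral at $t=\frac12$. From each part of $\Dp$ we subtract its eigenvalue on
the doublet at $\Gamma$. We must show that the sum of the remainders is
non-negative.

\emph{The part $t<\frac12$.} The Bloch matrix of $e^{-tr^2}$ on the kagom\'e
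lattice is a principal submatrix of the $4\times4$ Bloch matrix on $\mathcal T$.
The eigenvalues of the latter are $\Phi_t(\bk+\mathbf M)$, with $\mathbf M$ in the
four classes of $\Lambda^*/\mathcal T^*$ and
\begin{equation}
\Phi_t(\bq)=\sum_{\br\in\mathcal T}e^{-tr^2+i\bq\cdot\br}
=\frac{2\pi}{\sqrt3\,t}\sum_{\bG\in\mathcal T^*}e^{-|\bq+\bG|^2/4t}.
\end{equation}
Each class is symmetric under inversion. Pairing opposite vectors gives
$\Phi_t(\bk+\mathbf M)\ge e^{-k^2/4t}\Phi_t(\mathbf M)$.

The three non-zero classes share one value $\phi_t\le\Phi_t(0)$, which is the
doublet eigenvalue. The subtracted matrix is therefore at least
$-k^2\phi_t/4t$. Each non-zero class has two vectors of squared length
$4\pi^2/3$, and all its others have at least three times that. For $t\le\frac12$
this gives $\phi_t\le2.01\,(2\pi/\sqrt3\,t)e^{-\pi^2/3t}$. After integration over
$t$, this part is at least
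\begin{equation}
-2.01\erfc\bigl(\pi\sqrt{2/3}\bigr)k^2\ge-0.00035\,\Delta_1 .
\end{equation}

\emph{The part $t>\frac12$.} Its kernel is
\begin{equation}
s(r)=r^{-3}\bigl[\erfc(r/\sqrt2)+\sqrt{2/\pi}\,re^{-r^2/2}\bigr].
\end{equation}
For a star not contained in $\Lambda$, let $\mathcal A$ be the adjacency matrix of
the kagom\'e sites joined by its vectors. Two opposite vectors of the star lead
from a given site to hexagon centres. The other four make up two equilateral
triangles, and every bond lies in exactly one such triangle. Thus $\mathcal A+2$
is a sum of squares over triangles and is non-negative. It vanishes on the
doublet, since each triangle contains all three sublattices. We keep the stars
of length $1$ and $\sqrt3$, which give $s(1)L+s(\sqrt3)(\mathcal A_{\sqrt3}+2)$,
and drop the others.

A star in $\Lambda$ contributes $-s(R)\Delta_\bR$. We have $s(2)<0.03269$,
$s(\sqrt{12})<1.78\times10^{-4}$ and $s(4)<1.78\times10^{-5}$. The stars with
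$n\ge7$ add less than $10^{-6}$ to $\sum ns(R)$, because
$ns(R)\le e^{-2n}/4$. Applying Eq.~(\ref{eq:k2}) for $n\ge3$ and adding both
parts, we find
\begin{equation}
\Dp-g_\Gamma\ge s(1)L+s(\sqrt3)(\mathcal A_{\sqrt3}+2)-0.036\,\Delta_1 .
\end{equation}

Finally, let $\mathcal H\ge0$ be the matrix of
$\sum_{\rm hex}(\sum_{i\in\rm hex}\psi_i)^2$. Comparing elements out to distance
$2$ verifies the identity
\begin{equation}
\Delta_1=6L+2(\mathcal A_{\sqrt3}+2)-L^2-\mathcal H .
\end{equation}
Since $s(1)=0.801>6\times0.036$ and $s(\sqrt3)=0.0754>2\times0.036$, it follows
that $\Dp\ge g_\Gamma$.

\section{Upper bound on $\langle\Dp\rangle$}
\label{app:upper}

Let $W_\bR$ be the matrix element of $\Dp$ between weathervane patterns a
distance $\bR$ apart. These patterns sum to zero, so $\sum_\bR W_\bR=0$. The
squared norm of their Bloch sum is $\Delta_1$. Hence
\begin{equation}
\langle\Dp\rangle_\bk=-\sum_{\rm stars}W_\bR\,\Delta_\bR/\Delta_1 .
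\end{equation}
Put $\rho_\bR=\Delta_\bR(\mathbf K)/\Delta_1(\mathbf K)$, which is $0$ if $3$
divides $n$ and $1$ otherwise. Then
\begin{equation}
\Delta_1\bigl(g_K-\langle\Dp\rangle_\bk\bigr)
=\sum_{\rm stars}W_\bR\,(\Delta_\bR-\rho_\bR\Delta_1),
\label{eq:gK}
\end{equation}
and the star $n=1$ drops out. We show that the right-hand side is non-negative.

The autocorrelation $c(\mathbf y)$ of the pattern equals $6,-2,2,-1$ at
$|\mathbf y|=0,1,\sqrt3,2$, and
$W_\bR=\sum_{\mathbf y}c(\mathbf y)|\bR+\mathbf y|^{-3}$ for $n\ge3$. Labelling
$W$ by $n$ and abbreviating $[j]=j^{-3/2}$, we have
\begin{align}
W_3={}&6[12]-4([7]+[13]+[19])\nonumber\\
&+2([3]+2[9]+2[21]+[27])\nonumber\\
&-2([4]+[16]+[28])=0.08884,\\
W_4={}&6[16]-2([9]+2[13]+2[21]+[25])\nonumber\\
&+4([7]+[19]+[31])\nonumber\\
&-([4]+2[12]+2[28]+[36])=-0.02702,\\
W_7={}&5[28]+2([13]+[25]+[43]+[49])\nonumber\\
&-2([21]+[27]+[31]+[39])\nonumber\\
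&-([12]+[16]+[36]+[48]+[52])=0.00052 .
\end{align}
The identity
$\Delta_1+\Delta_3-\Delta_4=2\sum_{a<b}(\cos2x_a-\cos2x_b)^2$ shows that the stars
$n=3$ and $4$ together contribute at least $(W_3-|W_4|)\Delta_3>0.061\,\Delta_3$
to Eq.~(\ref{eq:gK}).

For the other stars, let $\bk_0$ be the zero of $\Delta_3$ nearest to $\bk$. It
is a zone centre or a zone corner. A rescaled form of Eq.~(\ref{eq:k2}) gives
$|\bk-\bk_0|^2\le0.19\,\Delta_3$. At $\bk_0$, both the value and the gradient of
$\Delta_\bR-\rho_\bR\Delta_1$ vanish, the latter by threefold symmetry. Its second
derivative in any direction is at most $12(n+1)$ in magnitude. Therefore
\begin{equation}
|\Delta_\bR-\rho_\bR\Delta_1|\le1.14\,(n+1)\,\Delta_3 .
\end{equation}
The two stars with $n=7$ thus contribute at most $0.010\,\Delta_3$ in magnitude.

For $n\ge9$ we use the fact that the transform of $c$ factorises as
$\prod_a(2-2\cos\bq\cdot\bt_a)$. Each factor is minus a second difference, which
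is an average of second derivatives. Hence
\begin{equation}
W_\bR=-\overline{\textstyle\prod_a(\bt_a\cdot\nabla)^2\,|\bR+\bX|^{-3}},
\end{equation}
where $\bX=\sum_a\xi_a\bt_a$ and the bar averages over independent $\xi_a$ with
density $1-|\xi|$ on $[-1,1]$. Here $|\bX|\le2$, and every Cartesian component of
$\bX$ has variance $\frac14$. The differential operator equals
$\frac1{32}[\nabla^6+\mathrm{Re}(\partial_x+i\partial_y)^6]$. It turns $r^{-3}$
into $(11025+135135\cos6\theta)/(32r^9)$, of magnitude at most $4567.5\,r^{-9}$.

The function $\varphi_j(y)=\frac12[(1-y)^{-j}+(1+y)^{-j}]$ is a power series in
$y^2$ with positive coefficients, so
\begin{equation}
\varphi_j(y)\le1+9y^2\bigl[\varphi_j(\tfrac13)-1\bigr],\qquad |y|\le\tfrac13 .
\label{eq:phi}
\end{equation}
Take $y=\bX\cdot\bR/R^2$, so that $|\bR+\bX|\ge R(1+y)$. With $R\ge6$,
$\overline{y^2}\le1/144$ and $\varphi_9(\frac13)<19.3$, the symmetry
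$\bX\to-\bX$ gives $\overline{|\bR+\bX|^{-9}}<2.15\,R^{-9}$. Thus
$|W_\bR|<19.2\,n^{-9/2}$.

The sum of $n^{-5/2}$ over stars with $n\ge9$ is
$Z_5/6-1-3^{-5/2}-4^{-5/2}-2\cdot7^{-5/2}<0.0162$, and for these stars
$(n+1)/n^2\le10/81$. They contribute at most $0.044\,\Delta_3$ in magnitude. As
$0.010+0.044<0.061$, the right-hand side of Eq.~(\ref{eq:gK}) is non-negative.

\section{The dumbbell remainder}
\label{app:dumbbell}

We bound $\|\mathcal R\|$ by $\sum_j|\mathcal R_{ij}|$, where
$\mathcal R_{ij}=\Dl_{ij}-U_{ij}$ for $r_{ij}>1$. Table~\ref{tab} lists the shells
with $r^2<12$, which together contribute less than $0.217$.

\begin{table}[h]
\caption{Elements of $\mathcal R$. The fourth and fifth columns give the
distances, in units of $d$, between like and unlike charges of the two
dumbbells. $U_{ij}$ is $d^{-3}$ times the sum of their reciprocals, those for
unlike charges being subtracted. The two rows with $r^2=4$ refer to pairs along
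a chain and across a hexagon.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccr}
$r^2$ & sites & $r^3\Dl_{ij}$ & like & unlike & $\mathcal R_{ij}$\\
\hline
3 & 4 & $-5/4$  & $\sqrt3,\sqrt3$  & $1,2$           & $-0.01628$\\
4 & 4 & $-5/4$  & $\sqrt3,\sqrt3$  & $1,\sqrt7$      & $-0.01124$\\
4 & 2 & $1$     & $\sqrt3,\sqrt3$  & $2,2$           & $0.02452$\\
7 & 8 & $13/28$ & $\sqrt3,3$       & $2,\sqrt7$      & $0.00382$\\
9 & 4 & $7/4$   & $\sqrt3,2\sqrt3$ & $\sqrt7,\sqrt7$ & $-0.00669$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For more distant pairs, $U_{ij}$ is the average of
$\be_i\cdot D(\br_{ij}+\bX)\be_j$, where now $\bX=\xi'\be_j-\xi\be_i$ with
$\xi,\xi'$ uniform on $[-d/2,d/2]$. We have $|\bX|\le d\le r/3$,
$\overline{X^2}=d^2/6$ and $\overline{X^4}\le d^4/15$.

The fourth derivative of $r^{-1}$ along any one direction is at most $24r^{-5}$
in magnitude, since Legendre polynomials are bounded by one. The same bound holds
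for four different directions, because a symmetric multilinear form on Euclidean
space attains its norm at equal arguments~\cite{Banach}. In the Taylor expansion
about $\bX=0$ the linear term averages to zero. The integral remainder and
Eq.~(\ref{eq:phi}), with $\varphi_5(\frac13)<3.92$, give
\begin{align}
|\mathcal R_{ij}|&\le\frac{24}{r^5}\,
\overline{X^2\!\int_0^1\!(1-\lambda)\,\varphi_5(\lambda X/r)\,d\lambda}\nonumber\\
&\le\frac{24}{r^5}\left[\frac{d^2}{12}+\frac{9\times2.92\,d^4}{180\,r^2}\right]
<\frac{3.19}{r^5}.
\end{align}
The sum of $r^{-5}$ over all other kagom\'e sites is $\frac{65}{96}Z_5$. Removing
the four nearest neighbours and the tabulated shells leaves less than $0.0562$.
Hence $\|\mathcal R\|<0.217+0.180<0.4$.

\end{document}
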